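\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
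\end{center}

\noindent{\Large\bf Poisson-de Rham homology of classical nilpotent\\ orbit closures}

\begin{quote}\small
{\em Abstract.}
Let $X$ be a normal nilpotent orbit closure in a classical Lie algebra, and suppose that $X$ has a symplectic resolution. We determine the Etingof--Schedler D-module $M(X)$, together with its weights, with no hypothesis on the slices. It corresponds under the sign-twisted Springer correspondence to the coordinate ring of the intersection of $X$ with a Cartan subalgebra.

We then list all $X$ for which $M(X)$ is the pushforward from the resolution, as Etingof and Schedler conjectured. Their conjecture holds for these varieties and for all of their Slodowy slices, and fails for every other such $X$.
\end{quote}

\section{Introduction}
Etingof and Schedler \cite{ES1} attach to a Poisson variety $X$ a D-module $M=M(X)$, whose pushforward to a point is the {\bf Poisson-de Rham homology} $\HP_*(X)$. Given a symplectic resolution $\rho:\tX\to X$, they conjecture that $M$ is isomorphic to $T:=\rho_*\Omega_{\tX}$ \cite[1.3.1]{ES3}. We have $T\cong\bigoplus_S\IC(S;K_S)$, where $S$ runs over the symplectic leaves and each $K_S$ is a local system.

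For normal $X$ and conical projective $\rho$, Proudfoot and Schedler show that $T$ is a quotient of $M$ \cite[3.6]{PS}. Their main theorem \cite[4.1]{PS} says that $M\cong T$, provided that the formal slice $X_S$ to each leaf satisfies
\begin{equation}\label{hyp}
\dim\HP_0(X_S)=\rk K_S.
\end{equation}
The survey \cite{ES4} records the conjecture for symmetric powers of surfaces, hypertoric varieties, and Slodowy slices in the full nilpotent cone. Smaller orbit closures and their Slodowy slices, the {\bf S3-varieties}, are left open in \cite[\S\S7--8]{PS}.

We remove the hypothesis \eqref{hyp} for all normal orbit closures of classical type that admit a symplectic resolution, and find the conclusion that holds without it. Let $\h$ be a Cartan subalgebra, $W$ the Weyl group, and $R=\C[X\cap\h]$ the coordinate ring of the scheme-theoretic intersection. We prove (Theorem \ref{main}) that
$$M\;\cong\;\bigoplus_{\psi\in\operatorname{Irr}W}\IC_\psi\otimes\Hom_W(\psi,R),$$
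where $\IC_\psi$ is the Springer D-module of $\psi$ tensored with the sign character. The grading of $R$ gives the weights. For the nilpotent cone, the D-module was found by Hotta and Kashiwara \cite{HK} (see \cite{ES2}) and the weights by Bellamy and Schedler \cite{BS}.

We go on to decide exactly when $M\cong T$ (Theorem \ref{classification}). This happens for the following varieties and no others:
\begin{itemize}
\item all orbit closures in $\mathfrak{sl}_n$;
\item closures of symplectic orbits whose Jordan blocks all have even size;
\item closures of orthogonal orbits whose blocks all have odd size, provided that the blocks of size greater than one outnumber those of size one by at most two;
\item irreducible components of the varieties $\{x\in\so_{2n}\mid x^{2r}=0\}$.
\end{itemize}
The conjecture follows for every S3-variety inside these closures (Corollary \ref{s3}). We also characterize the list by a condition that involves only dimensions of fibers.

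The classification depends on knowing when $\dim R=\dim H^*(\tX)$, a question raised by Kraft \cite{Kr}. It was settled in type A in \cite{DP,Ta}, and in type C by Hoang \cite{Ho}, following Tanisaki \cite{Ta}. The equality is called weak flatness in \cite{HKM,Ho}. Our answer confirms \cite[Conjecture 1.4]{Ho} in type B, and shows that the list proposed there must be enlarged in type D. We do not treat non-normal closures or covers of orbits, and in exceptional types we obtain only the criterion of Theorem \ref{small}.

\section{Small covariants}
Let $G$ be a connected semisimple group. We identify $\g$ with $\g^*$ and $\h$ with $\h^*$ by an invariant form, and write $\cN$ for the nilpotent cone. Let $\sigma$ be the sign character of $W$. For $\psi\in\operatorname{Irr}W$, let $\IC_\psi=\IC(O_\psi;\mathcal{L}_\psi)$ be the D-module that Springer theory assigns to $\psi\otimes\sigma$, so that $O_{\operatorname{triv}}=\{0\}$. Let $c_\psi$ be the scalar by which $\sum_{\alpha>0}(1-s_\alpha)$ acts on $\psi$.

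A representation $E$ of $G$ is {\bf small} if none of its weights is twice a root \cite{Br}. A {\bf covariant of type $E$} is an equivariant polynomial map $\g\to E$, and it is small if $E$ is. The ideal generated by a set of covariants means the ideal generated by their coordinates.

In this section, $X\subset\cN$ is any closed $G$-stable subvariety, with ideal $I_X$. We grade $R=\C[X\cap\h]$ by polynomial degree. Weights are as in \cite[\S5]{PS}: they are the eigenvalues of the endomorphism of $M(X)$ given by twice the Euler vector field.

\begin{theorem}\label{small}
Suppose that $\g$ has no factor of type $E_7$ or $E_8$, and that $I_X$ is generated by small covariants. Then
$$M(X)\cong\bigoplus_\psi\IC_\psi\otimes\Hom_W(\psi,R),$$
with $\Hom_W(\psi,R_i)$ placed in weight $2(i-c_\psi)$.
\end{theorem}

The proof uses two lemmas. Fix a regular element $t_0\in\h$, and let $\cF$ be the space of germs of holomorphic functions on $\h$ along $Wt_0$. The commuting Dunkl operators
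$$D_\xi=\partial_\xi+\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha}(1-s_\alpha),\qquad \xi\in\h,$$
make $\cF$ a module over $\cA:=\C[\h]\rtimes W$, in which $f\in\C[\h]$ acts as $f(D)$. Restriction identifies $G$-invariant germs along $Gt_0$ with $\cF^W$. The first lemma is a form of Oda's radial part formula \cite{Od}.

\begin{lemma}\label{radial}
If $F$ is a small covariant and $\phi$ is an invariant germ, then $(F(\partial)\phi)|_\h=F|_\h(D)\,(\phi|_\h)$.
\end{lemma}

\begin{proof}
Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. An equivariant $E$-valued germ $\Phi$ satisfies $d\Phi_x([a,x])=a\Phi(x)$ for $a\in\g$. Along $\h$, this identity and its derivative give
$$\partial_{e_\alpha}\Phi=-\frac{e_\alpha\Phi}{\alpha},\qquad
\partial_{e_\alpha}\partial_{e_{-\alpha}}\Phi=\frac{\partial_\alpha\Phi}{\alpha}-\frac{e_{-\alpha}e_\alpha\Phi}{\alpha^2}.$$
The restriction $\Phi|_\h$ is $W$-equivariant with values in the zero weight space $E_0$. If $E$ is small, the module that $E_0$ generates under a root $\mathfrak{sl}_2$ is a sum of trivial and adjoint modules. Hence $2e_{-\alpha}e_\alpha=(\alpha,\alpha)(1-s_\alpha)$ on $E_0$, and the Laplacian of $\g$ satisfies
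$$(\Delta_\g\Phi)|_\h=\Big(\Delta_\h+\sum_{\alpha>0}\Big(\frac{2}{\alpha}\partial_\alpha-\frac{(\alpha,\alpha)}{\alpha^2}(1-s_\alpha)\Big)\Big)\Phi|_\h .$$
The operator on the right is the Dunkl Laplacian $\Delta_D$.

We may assume that $F$ is homogeneous of degree $i$. Then
$$F(\partial)\phi=\frac{1}{2^i\,i!}\sum_{j}(-1)^j\binom ij\Delta_\g^{i-j}\big(F\,\Delta_\g^j\phi\big).$$
The same identity holds with $D$ and $\Delta_D$ in place of $\partial$ and $\Delta_\g$ \cite{He}. Now restrict to $\h$ term by term.
\end{proof}

\begin{lemma}\label{kz}
The functor $N\mapsto\Hom_\cA(N,\cF)$ is exact on finite-dimensional $\cA$-modules. Let $N=\psi\in\operatorname{Irr}W$, with $\h$ acting by zero. Then the germs in $\Hom_\cA(\psi,\cF)$ are homogeneous of degree $-c_\psi$. If there is no factor $E_7$ or $E_8$, their monodromy on $\h^{\rm reg}/W$ is $\psi$.
\end{lemma}

\begin{proof}
Induce $N$ to the rational Cherednik algebra. The result restricts on $\h^{\rm reg}$ to a $W$-equivariant flat connection of rank $\dim N$ \cite[\S5]{GGOR}, and $\Hom_\cA(N,\cF)$ is its space of solutions at $t_0$. Thus our left exact functor preserves dimensions, and so it is exact.

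For $N=\psi$, the equation for a $\psi^*$-valued germ $\Psi$ is
$$d\Psi=-k\sum_{\alpha>0}\frac{d\alpha}{\alpha}(1-s_\alpha)\Psi$$
with $k=1$. This gives the degree. For the monodromy we follow Opdam \cite{Op} and let $k$ vary. The monodromy is holomorphic in $k$, equals $\psi$ at $k=0$, and factors through the Hecke algebra with parameter $q=e^{-2\pi\sqrt{-1}k}$ \cite[5.13]{GGOR}. Its character is therefore the generic Hecke character deforming $\psi$. Outside of types $E_7$ and $E_8$, the values of that character are Laurent polynomials in $q$ \cite[\S9.3]{GP}. They are thus the same at $k=1$ as at $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The module $M(X)$ is the quotient of $\mathcal{D}(\g)$ by the right ideal generated by $I_X$ and the adjoint vector fields. In particular it is a quotient of $M(\cN)$. By \cite{HK} (see also \cite{ES2}), $M(\cN)\cong\bigoplus\IC_\psi\otimes\psi$, and the Fourier transform of $\IC_\psi$ has monodromy $\psi$ on the regular semisimple locus. Hence $M(X)\cong\bigoplus\IC_\psi\otimes U_\psi$ for some graded vector spaces $U_\psi$.

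Let $\Sol(X)$ be the space of holomorphic solutions at $t_0$ of the Fourier transform of $M(X)$. Then $\Sol(X)\cong\bigoplus\psi\otimes U_\psi^*$, and weight $w$ in $U_\psi$ corresponds to solutions that are homogeneous of degree $w/2$. Explicitly, $\Sol(X)$ consists of the invariant germs killed by $f(\partial)$ for all $f\in I_X$. It is enough to test this on generators, so Lemma \ref{radial} gives
$$\Sol(X)=\{\phi\in\cF^W\mid f|_\h(D)\phi=0\text{ for all }f\in I_X\}=\Hom_\cA(R,\cF).$$

Filter this space by the subspaces $\Hom_\cA(R/R_{>i},\cF)$. By exactness, the map $\phi\mapsto(f\mapsto f(D)\phi)$ identifies the $i$-th subquotient with $\Hom_\cA(R_i,\cF)$. This map commutes with monodromy and lowers homogeneous degree by $i$. By Lemma \ref{kz}, each copy of $\psi$ in $R_i$ contributes one copy of $\psi$ to $\Sol(X)$, in degree $i-c_\psi$.
\end{proof}

\begin{remark}
Some condition on $I_X$ is needed. For the minimal orbit closure of $\syp_{2n}$ with $n\ge2$, the ring $R$ contains $\psi=\h$, whereas $O_\psi$ has Jordan type $(2^2,1^{2n-4})$ and does not meet $X$.
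\end{remark}

\section{Levi subgroups}
Every symplectic resolution of an orbit closure has the form
$$\rho:\tX=G\times_P\n\longrightarrow X=G\cdot\n,$$
where $P$ is a parabolic subgroup and $\n$ is its nilradical \cite{Fu}. Let $L\subset P$ be a Levi factor whose Lie algebra contains $\h$, and let $W_L$ be its Weyl group. The image $X$ depends only on $L$ \cite[\S7.1]{CM}. We call $P$ {\bf resolving} if $X$ is normal and $\rho$ is birational. By \cite{BM},
\begin{equation}\label{T}
T\cong\bigoplus_\psi\IC_\psi\otimes\psi^{W_L}.
\end{equation}
For a Levi subgroup $G'$ of $G$ containing $L$, we write $\tX'$, $X'$, $R'$ and $W'$ for the objects attached to the parabolic $P\cap G'\subset G'$. The next lemma uses the same degeneration as \cite{Kr}.

\begin{lemma}\label{levi}
If $P$ is resolving, then $P\cap G'$ is resolving and $\dim R\geq|W/W'|\dim R'$. If in addition $I_X$ is generated by small covariants, then so is $I_{X'}$.
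\end{lemma}

\begin{proof}
Choose $z\in\h$ with centralizer $G'$. Let $\mathcal R$ be the graded ring of functions on $G\times_P(\C z+\n)$, and let $s\in\mathcal R$ be the coefficient of $z$. The ring $\mathcal R/s\mathcal R$ embeds in $\C[\tX]=\C[X]$, and $\C[\g]$ surjects onto the latter. So $\mathcal R/s\mathcal R=\C[X]$, and Nakayama's lemma gives $\mathcal R=\C[\g][s]/\mathcal I$. Since $s$ is not a zero divisor, $\mathcal I/s\mathcal I=I_X$.

Put $\tX_z=G\times_P(z+\n)$ and $X_z=G\cdot(z+\n)$. Dilation trivializes the family over $s\ne0$, so $\C[\tX_z]=\mathcal R/(s-1)=\C[X_z]$. Therefore $X_z$ is normal and $\tX_z\to X_z$ is birational. By the Jordan decomposition, this map is $G\times_{G'}\tX'\to G\times_{G'}X'$, which proves the first claim.

The map $G\times_{G'}\g'\to\g$ is \'etale at $z$, so the scheme $X_z\cap\g'$ coincides with $z+X'$ near $z$. Thus $X_z\cap\h$ has length $\dim R'$ at each of the $|W/W'|$ points of $Wz$. Its total length is at most $\dim R$, because $\mathcal R\otimes_{\C[\g]}\C[\h]$ is generated over $\C[s]$ by $\dim R$ elements.

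Finally, homogeneous small covariants generating $I_X$ lift to generators of $\mathcal I$ of the same types. Setting $s=1$ and restricting to $z+\g'$, we obtain small covariants that generate $I_{X'}$ near the origin. The fiber of $I_{X'}$ at the origin is therefore a small representation. Since $I_{X'}$ is homogeneous, a graded equivariant lift of that fiber generates it.
\end{proof}

\section{Equations}
From now on $G$ is one of $SL_n$, $Sp_{2n}$, $SO_{2n+1}$ and $SO_{2n}$, with defining representation $V$, and $P\neq G$. In type A, let $p=(p_1\ge\dots\ge p_r>0)$ list the block sizes of $L$. In the other types, write
$$L=GL_{p_1}\times\dots\times GL_{p_r}\times Sp_d\qquad\text{or}\qquad L=GL_{p_1}\times\dots\times GL_{p_r}\times SO_d,$$
and put $m=\lfloor d/2\rfloor$. We count a factor $SO_2$ as $GL_1$, so $d\neq2$ in the orthogonal case. Let $q$ be the transpose of $p$, and let $\lambda$ be the Jordan type of the open orbit in $X$.

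We will use the normality criterion of Kraft and Procesi \cite[16.2]{KP}. An orthogonal or symplectic orbit that is not very even has non-normal closure if and only if its partition, padded with zeros, has consecutive parts $a,a,b,b$ with $a>b$, where $a$ and $b$ are both even in the orthogonal case and both odd in the symplectic case.

\begin{example}\label{three}
Let $G=SO_{2n}$ and $d=0$. Suppose that every $p_j$ lies in $\{2c,2c+1,2c+2\}$ and that $2c+1$ occurs. The induction rule \cite[7.3.3]{CM} gives
$$\lambda=\big((2r)^{2c},\ 2q_{2c+1}-1,\ 2q_{2c+2}+1\big).$$
The closure is normal by the criterion above. The stabilizer of a Richardson element is generated by its identity component and $-1$, so it lies in $P$. Hence $P$ is resolving.
\end{example}

Call an orthogonal partition {\bf adapted} if all of its nonzero parts smaller than $\lambda_1$ are odd. Call a symplectic partition adapted if all such parts are even.

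\begin{lemma}\label{adapted}
Let $\lambda$ be adapted, and let $X_\lambda$ be the closure of its orbit under the full isometry group of $V$. The ideal of $X_\lambda$ is generated by covariants of types $\wedge^jV$ and $V\otimes V$. The type $V\otimes V$ is not needed if $V$ is orthogonal and $\lambda_1$ is odd, or if $V$ is symplectic and $\lambda_1$ is even.
\end{lemma}

\begin{proof}
We induct on $\lambda_1$. If $\lambda_1=1$, the ideal is generated by the identity map of $\g$, and $\g$ is $\wedge^2V$ or $S^2V$.

Otherwise, delete the first column of $\lambda$. This gives an adapted partition $\lambda'$ for a space $V'$ with a form of the opposite symmetry. Let $\Gamma$ be the isometry group of $V'$. Let $I'\subset\C[\Hom(V,V')]$ be the pullback of the ideal of $X_{\lambda'}$ along $a\mapsto aa^*$. Then $a\mapsto a^*a$ induces an isomorphism
$$\C[X_\lambda]\cong\C[\Hom(V,V')]^\Gamma/(I')^\Gamma .$$
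Indeed, the Kraft--Procesi scheme of $\lambda$ is reduced and has quotient $X_\lambda$ \cite[5.3]{KP}, and we have taken that quotient in two stages.

Let $F$ be one of the covariants generating the ideal of $X_{\lambda'}$, viewed as a map to $(V')^{\otimes j}$. The invariants in the ideal generated by $F(aa^*)$ are its pairings with $\Gamma$-equivariant polynomial maps $\Hom(V,V')\to(V')^{\otimes j}$. By the first fundamental theorem of invariant theory, such maps are spanned over the ring of invariants by tensor products of vectors $av$, for $v\in V$, and copies of the form. So we obtain generators by contracting some pairs of indices of $F(aa^*)$ and applying $a^*$ to the remaining ones. If $F$ has type $\wedge^jV'$, these lift to covariants on $\g$ of types $\wedge^iV$. If $F$ has type $V'\otimes V'$, they lift to covariants of types $V\otimes V$ and $\wedge^0V$.

It remains to account for the kernel of the surjection $\C[\g]\to\C[\Hom(V,V')]^\Gamma$. If $V$ is orthogonal, this kernel is generated by Pfaffians, which form a covariant of type $\wedge^{\dim V'+2}V$.

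If $V$ is symplectic of dimension $2n$, the kernel is generated by the minors of size $\dim V'+1$. In this case $\lambda$ has no part equal to $1$, so its first two columns have a common length $b$. Thus $\dim V'=2n-b$, and $\rk x^2\le2(n-b)$ on $X_\lambda$. Let $\omega\in\wedge^2V$ be the invariant bivector and put $k=n-b+1$. The bivector $(\wedge^2x)\omega$ has the same rank as $x^2$, so the covariant
$$x\longmapsto(\wedge^{2k}x)(\omega^k)\in\wedge^{2k}V$$
vanishes on $X_\lambda$. Since $\wedge^{n+k}V=\omega^k\wedge(\wedge^{n-k}V)$, the ideal that it generates contains all minors of size $n+k=\dim V'+1$.
\end{proof}

\begin{proposition}\label{equations}
If $P$ is resolving, then $I_X$ is generated by small covariants.
\end{proposition}

\begin{proof}
In type A, Weyman \cite{We} gives generators of the small types $\wedge^jV\otimes\wedge^jV^*$.

In the other types, suppose first that $\lambda$ is not very even. By \cite[\S3]{Fu}, the existence of a symplectic resolution forces one of two shapes. Either all odd parts of $\lambda$ precede all even parts, or $G=SO_{2n}$ and $\lambda$ has exactly two odd parts, which are adjacent. We now apply the normality criterion. In the symplectic case, all odd parts must be equal. In the orthogonal case, no positive even part can follow the odd parts, and the even parts that precede them must be equal. So $\lambda$ is adapted, and in type B all of its parts are odd. The representations $\wedge^jV$ are always small, and $V\otimes V$ is small in types C and D. Lemma \ref{adapted} therefore gives the claim.

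Suppose now that $\lambda$ is very even. Normality forces $\lambda=(a^{2c},b^2)$ with $a\geq b$ and $c\ge0$ \cite[17.3]{KP}; see also \cite{So}. This orbit is induced from a Levi subgroup with $d=0$ and all blocks of size $2c$ or $2c+2$. Adjoin a block $GL_{2c+1}$. We obtain a parabolic subgroup of $SO_{2n+4c+2}$ as in Example \ref{three}, to which the previous paragraph applies. Now use Lemma \ref{levi} with $G'=SO_{2n}\times GL_{2c+1}$.
\end{proof}

\section{The main theorem}
Let $P_X(x,y)$ be the Poincar\'e polynomial of $\HP_*(X)$, with $x$ marking degree and $y$ marking weight. The pushforward of $\IC_\psi$ to a point has Poincar\'e polynomial $K_{\g,\psi\otimes\sigma}(x^2)$, a generalized Kostka polynomial, and has total dimension $\dim\psi$ \cite[\S8.1]{PS}.

\begin{theorem}\label{main}
Let $X$ be a normal nilpotent orbit closure of classical type that admits a symplectic resolution. Then
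$$M(X)\cong\bigoplus_\psi\IC_\psi\otimes\Hom_W(\psi,R),$$
with $\Hom_W(\psi,R_i)$ in weight $2(i-c_\psi)$. Consequently
$$P_X(x,y)=\sum_{\psi,\,i}[R_i:\psi]\;K_{\g,\psi\otimes\sigma}(x^2)\;y^{2(i-c_\psi)},\qquad\dim\HP_*(X)=\dim R,$$
and for every leaf $S$ we have $\dim\HP_0(X_S)=\sum_{O_\psi=S}[R:\psi]\rk\mathcal L_\psi$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{small} with Proposition \ref{equations}, and push forward to a point. For the last formula, recall that $\HP_0(X_S)$ is a fiber of $H^0(i^*M)$, where $i$ is the inclusion of $S$ \cite[\S4.3]{ES1}. Only the summands with $O_\psi=S$ contribute to this local system.
\end{proof}

We now compare $M$ with $T$. A leaf $S$ is {\bf relevant} if $K_S\ne0$, that is, if the fibers of $\rho$ over $S$ have dimension $\frac12\operatorname{codim}S$. For orthogonal $G$, put $\ell=m$ if $d>0$ and $\ell=p_r$ if $d=0$.

\begin{theorem}\label{classification}
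Let $G$ be classical and let $P$ be resolving. The following are equivalent.
\begin{enumerate}
\item[(a)] $M\cong T$.
\item[(b)] $\HP_k(X)\cong H^{\dim X-k}(\tX;\C)$ for all $k$.
\item[(c)] $\dim R=|W/W_L|$.
\item[(d)] For every Levi subgroup $G'$ containing $L$, including $G$ itself, all leaves of $X'$ are relevant.
\item[(e)] $G$ has type A; or $G$ is symplectic and $d=0$; or $G$ is orthogonal and $p_1\le\ell+1$.
\end{enumerate}
\end{theorem}

By the induction rule, (e) describes exactly the varieties listed in the introduction. For the last family, note that when $p_1-p_r\le1$, the partition $2q$ is the largest partition of $2n$ with parts at most $2r$.

\begin{proof}
Pushing forward shows that (a) implies (b). Since $\dim H^*(\tX)=|W/W_L|$, Theorem \ref{main} shows that (b) implies (c). By \cite[3.6]{PS}, $T$ is a quotient of the semisimple module $M$, and each $\IC_\psi$ has nonzero pushforward. Hence
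\begin{equation}\label{lower}
\dim R\geq|W/W_L|,\quad\text{with equality if and only if }M\cong T.
\end{equation}
So (a), (b) and (c) are equivalent.

Assume (c). By Lemma \ref{levi} and Theorem \ref{small}, the argument for \eqref{lower} applies to $X'$, and equality holds there. Thus $M(X')$ is the pushforward from $\tX'$. For any leaf $S\subset X'$, it has a quotient with support $\bar S$, namely $M(\bar S)$. Hence $K_S\ne0$, which is (d).

Next we assume that (e) fails, and find a leaf that is not relevant. Each orbit that we use has connected stabilizer in the adjoint group, so it equals $O_\psi$ for a unique $\psi$. We read off $\psi$ from \cite[\S13.3]{Ca}. By \eqref{T}, it suffices to see that $\psi^{W_L}=0$.

Let $G$ be symplectic with $d>0$, and take the minimal nonzero orbit. Then $\psi$ is the character that is trivial on $S_n$ and equals $-1$ on the reflections that change one sign. The group $W_L$ contains such a reflection.

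Let $G$ be orthogonal with $k:=p_1\ge\ell+2$. Put $d'=d$ if $d>0$ and $d'=2\ell$ otherwise; in both cases $d'\ge\ell+1$. Let $G'$ be the product of $SO_{2k+d'}$ with the remaining general linear factors of $L$. Then $X'$ contains the nilradical of the stabilizer of every isotropic $k$-plane in $\C^{2k+d'}$.

Let $x\in\so_{2k+d'}$ have $\ell+1$ Jordan blocks of size three, and be zero on their orthogonal complement $V_1$. As $\dim V_1\ge2(k-\ell-1)$, we can choose an isotropic subspace $U_1\subset V_1$ of dimension $k-\ell-1$. The isotropic $k$-plane $U=\operatorname{im}x^2\oplus U_1$ satisfies $xU=0$ and $xU^\perp\subset U$, so $x\in X'$. By dominance, $X'$ then contains the orbit
$$(2^{2\ell+2},1,\dots,1)\ \text{ if $d'$ is odd},\qquad(3,2^{2\ell},1,\dots,1)\ \text{ if $d'$ is even}.$$
In either case $\psi$ is pulled back from the Specht module of $S_{k+\ell}$ of shape $(k-1,\ell+1)$. The image of $W_L$ in $S_{k+\ell}$ is $S_k\times S_\ell$, which fixes no nonzero vector of that module. Thus (d) implies (e).

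By \eqref{lower}, it remains to show that (e) implies $\dim R\le|W/W_L|$. This is the content of Propositions \ref{even} and \ref{typeD} below.
\end{proof}

\begin{corollary}\label{s3}
If (e) holds, then the conjecture of Etingof and Schedler holds for the intersection of $X$ with the Slodowy slice at any point of $X$.
\end{corollary}

\begin{proof}
Since $M\cong T$, Equation \eqref{hyp} holds for all leaves of $X$. The intersection inherits a conical symplectic resolution, and its formal slices and fibers are among those of $X$. Now apply \cite[4.1]{PS}.
\end{proof}

\begin{example}
One might hope to repair the conjecture by assuming only that all leaves of $X$ are relevant. This is not enough. Take $G=SO_{11}$, $p=(3,1)$ and $d=3$, so that $\lambda=(5,3,3)$. The closure is normal, $\rho$ is birational, and (e) fails.

The bipartition $(\mu;\nu)$ occurs in $\operatorname{Ind}_{W_L}^W\sigma$ exactly when it contains some $(1^i;1^j)$ with $i+j=3$ and $j<|\nu|$. The trivial local systems on the fifteen orbits in $X$ have Springer representations
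\begin{gather*}
(21;2),\ (2;21),\ (21;1^2),\ (2;1^3),\ (1^2;3),\ (1;31),\ (1^2;21),\ (1;2^2),\\
(1;21^2),\ (1^3;1^2),\ (1^2;1^3),\ (1;1^4),\ (\emptyset;2^21),\ (\emptyset;21^3),\ (\emptyset;1^5).
\end{gather*}
All of them occur. So every leaf of $X$ is relevant, although $M\not\cong T$.
\end{example}

\section{The case of even orbits}
We write $x_1,\dots,x_n$ for the usual coordinates on $\h$. For $J\subset[n]=\{1,\dots,n\}$ we put $x_J=\prod_{i\in J}x_i$, and likewise for other variables. Outside of type A we put $y_i=x_i^2$. Then $R=\sum_JR^J$, where $R^J$ is the $\C[y]$-submodule generated by $x_J$.

Let $\kappa_p(c)=\sum_j\min(c,p_j)=q_1+\dots+q_c$. For $C\subset[n]$, let $g_C(u)=\prod_{i\in C}(u-y_i)^{-1}$, expanded in powers of $u^{-1}$. For $n=m+|p|$ and $J\subset[n]$, let $Q(p,m,J)$ be the largest quotient of $\C[y_1,\dots,y_n]$ over which
\begin{equation}\label{rel}
\prod_i(u-y_i)=u^n,\quad\text{and}\quad u^{\kappa_p(|C|)}\,y_{C\setminus J}\,g_C(u)\ \text{ is a polynomial in $u$ for all }C.
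\end{equation}
By a {\bf word} we mean a sequence of length $n$ with $m$ zeros and with $p_j$ copies of each letter $j\ge1$. The following lemma extends the induction of \cite{Ta,GaP}.

\begin{lemma}\label{words}
Suppose that $m=0$ and $J=[n]$, or that $p_1\le m+1$. Then $\dim Q(p,m,J)$ is at most the number of words with no zero in the positions $J$.
\end{lemma}

\begin{proof}
We induct on $n$. Write $Q=Q(p,m,J)$, and suppose first that $J$ is nonempty, say $1\in J$. Taking $C=\{1\}$ gives $y_1^r=0$. Let $p^{(j)}$ be obtained from $p$ by lowering $p_j$ by one. We claim that $y_1^{j-1}Q/y_1^jQ$ is a quotient of $Q(p^{(j)},m,J\setminus\{1\})$.

The first relation in \eqref{rel} is clear. Let $C\subset\{2,\dots,n\}$ have size $c$, and let $f(u)=u^{\kappa_p(c)}y_{C\setminus J}\,g_C(u)\in Q[u]$. If $c<p_j$, the relation for $C$ is unchanged. If $c\ge p_j$, the exponent drops by one, and we need $y_1^{j-1}f(0)\in y_1^jQ$. In this case
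$$e:=\kappa_p(c+1)-\kappa_p(c)=\#\{i\mid p_i>c\}\le j-1.$$
The relation for $C\cup\{1\}$ says that $u-y_1$ divides $u^ef(u)$. Hence $y_1^ef(y_1)=0$, which proves the claim. Both hypotheses pass to $p^{(j)}$, and sorting words by their first letter completes the inductive step. In particular, the lemma holds under the first hypothesis.

Now let $J$ be empty and $p_1\le m+1$. Let $\bar p$ be $p$ with a part $m$ adjoined. It suffices to show that $Q$ is a quotient of $Q(\bar p,0,[n])$. That is, we need $u^{\kappa_p(c)+\min(c,m)}g_C$ to be a polynomial whenever $|C|=c$. For $c\le m$, this follows from \eqref{rel} and the identity
$$u^cg_C=\prod_{i\in C}\Big(1+\frac{y_i}{u-y_i}\Big)=\sum_{C'\subset C}y_{C'}\,g_{C'}.$$
For $c>m$ we have $c\geq p_1$, so the exponent is $n$, and $u^ng_C=\prod_{i\notin C}(u-y_i)$.
\end{proof}

\begin{proposition}\label{even}
We have $\dim R\le|W/W_L|$ in type A, in the symplectic case with $d=0$, and in the orthogonal case with $d>0$ and $p_1\le m+1$.
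\end{proposition}

\begin{proof}
Let $a$ be a nilpotent operator. By the Smith normal form, the pole order at $u=0$ of any $c\times c$ minor of $(u-a)^{-1}$ is at most the sum of the $c$ largest block sizes of $a$. Applied on the open orbit, such bounds give polynomial equations for $X$. In each case below, the first relation of \eqref{rel} comes from the characteristic polynomial.

In type A we have $\lambda=q$. The principal minors of $(u-x)^{-1}$ exhibit $R$ as a quotient of $Q(p,0,[n])$, with $y_i=x_i$. So $\dim R\le n!/\prod p_j!$.

In the symplectic case we have $\lambda=2q$, so $x^2$ has blocks $q_1,q_1,q_2,q_2,\dots$. The form $\langle(u-x^2)^{-1}v,w\rangle$ is alternating. Consider its Pfaffian on the standard basis vectors $v_{\pm i}$ with $i\in C$. The square of this Pfaffian is a minor of size $2|C|$, so on $X$ the Pfaffian has a pole of order at most $\kappa_p(|C|)$. On $\h$ it equals $\pm g_C$. Thus every $R^J$ is a quotient of $Q(p,0,[n])$, and $\dim R\le2^nn!/\prod p_j!$, as in \cite{Ho}.

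In the orthogonal case we have $p_1\le d$ and $\lambda=(2q_1+1,\dots,2q_d+1)$. The operator $x^2$ has blocks $q_1,q_1,q_2,q_2,\dots$ on the image of $x$. So the same bound applies to the Pfaffians of the alternating form $\langle(u-x^2)^{-1}xv,w\rangle$, and $u^{\kappa_p(|C|)}x_Cg_C$ is a polynomial over $R$. Multiplying by $x_{C\setminus J}x_{J\setminus C}$, we see that $R^J$ is a quotient of $Q(p,m,J)$. In Lemma \ref{words}, each word is counted for $2^{n-m}$ sets $J$. Hence
$$\dim R\le\frac{2^{n-m}\,n!}{m!\prod p_j!}=|W/W_L|.\qedhere$$
\end{proof}

\section{The remaining case in type D}
Here we realize the rings that bound $R$ as tensor products of cohomology rings. We then estimate their dimensions one stratum at a time, adapting an argument of Ginzburg \cite{Gi}.

\begin{proposition}\label{typeD}
If $G=SO_{2n}$, $d=0$ and $p_1\le p_r+1$, then $\dim R\le|W/W_L|$.
\end{proposition}

\begin{proof}
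If all parts of $p$ are even, adjoin a part $p_1-1$. The new parabolic is resolving by Example \ref{three}, and by Lemma \ref{levi} it is enough to prove the bound for it. We may therefore assume that some part $p_\star=2c+1$ is odd.

By Example \ref{three}, every $x\in X$ satisfies $x^{2r}=0$, $\rk x^{2r-1}\le2c$ and $\rk x\le2n-2c-2$. We express the rank conditions by Pfaffians and restrict to $\h$. In $R$ this gives
$$x_i^{2r}=0,\qquad x_C^{2r-1}=0\ \text{ for }|C|=c+1,\qquad x_K=0\ \text{ for }|K|=n-c.$$
We will show that $\dim R^J$ is at most the number of words in which $\star$ occupies at most $c$ of the positions $J$. Each word contains $\star$ exactly $2c+1$ times, so it is counted for exactly half of the sets $J$. Summing over $J$ then gives $\dim R\le2^{n-1}n!/\prod p_j!=|W/W_L|$.

We may take $J=[k]$, and we may assume that $k<n-c$, since otherwise $R^J=0$. Put
\begin{align*}
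Q_A&=\C[y_1,\dots,y_k]\big/\big(y_i^r,\ y_C^{r-1}\text{ for }|C|=c+1\big),\\
Q_B&=\C[y_{k+1},\dots,y_n]\big/\big(y_i^r,\ y_K\text{ for }|K|=n-k-c\big).
\end{align*}
Let $Q$ be the quotient of $Q_A\otimes Q_B$ by the elementary symmetric functions of all the $y_i$. Then $R^J$ is a quotient of $Q$.

\medskip\noindent{\em Step 1: $Q_A$ and $Q_B$ are cohomology rings.}
We work with $\C[[u]]$-lattices in $\C((u))^r$. For $\nu\in\mathbf Z^r$, put $\Lambda_\nu=\bigoplus_ju^{-\nu_j}\C[[u]]$. Call a lattice {\bf admissible} if its projection to the coordinate $\star$ lies in $u^{-c}\C[[u]]$. Let $A$ and $B$ be the varieties of chains of lattices
$$\Lambda_0=F_0\subset\dots\subset F_k\qquad\text{and}\qquad F_k\subset\dots\subset F_n=\Lambda_p,$$
respectively, with one-dimensional steps and with $F_k$ admissible. Put $y_i=c_1(F_i/F_{i-1})$.

If we drop admissibility, we obtain iterated $\mathbf P^{r-1}$-bundles $\bar A$ and $\bar B$, whose cohomology rings are generated by the $y_i$. The fixed points of the diagonal torus are indexed by sequences of letters $1,\dots,r$. Those in $A$ contain $\star$ at most $c$ times, and those in $B$ contain it at least $c+1$ times.

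Choose a generic cocharacter whose smallest weight is on the coordinate $\star$. Passing to the limit at zero does not change the projection of a lattice to that coordinate. So $A$ and $B$ are closed unions of Bia\l ynicki-Birula cells. Their cohomology rings are therefore generated by the $y_i$, and have dimension equal to the number of fixed points. Moreover, an equivariant class is zero if it vanishes at every fixed point.

Let $z_1,\dots,z_r$ be the equivariant parameters. The classes
$$\prod_j(y_i-z_j),\qquad\prod_{i\in C}\prod_{j\ne\star}(y_i-z_j)\ \text{ on }A,\qquad\prod_{i\in K}(y_i-z_\star)\ \text{ on }B$$
vanish at every fixed point. Setting $z=0$ gives surjections $Q_A\to H^*(A)$ and $Q_B\to H^*(B)$. A basis of $Q_A$ is given by the monomials with exponents below $r$, at most $c$ of which equal $r-1$. A basis of $Q_B$ is given by those with at least $c+1$ exponents equal to $0$. The dimensions agree, so both surjections are isomorphisms.

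\medskip\noindent{\em Step 2: $Q$ is a tensor product.}
The lattice $F_k$ defines maps from $A$ and $B$ to the variety $Y$ of admissible lattices $F$ with
$$u^n\Lambda_0\subset F\subset u^{-n}\Lambda_0,\qquad\dim F/u^n\Lambda_0=rn+k.$$
This is the variety of subspaces of a given dimension that are stable under a nilpotent operator. The cohomology of a flag variety of type A surjects onto that of any Springer fiber \cite{DP}. Taking invariants under a Young subgroup \cite{BM}, we find that $H:=H^*(Y)$ is generated by the Chern classes of $F/u^n\Lambda_0$. The total Chern class pulls back to $\prod_{i\le k}(1+y_i)$ on $A$ and to $\prod_{i>k}(1+y_i)^{-1}$ on $B$. Hence
$$Q=H^*(A)\otimes_HH^*(B).$$

\medskip\noindent{\em Step 3: a stratification of $Y$.}
Let $I\subset GL_r(\C[[u]])$ be the group of matrices that are upper unitriangular modulo $u$. Its orbits on lattices are the Schubert cells $I\Lambda_\nu$. It preserves $\Lambda_0$, and because $p_1\le p_r+1$ it also preserves $\Lambda_p$. So $\bar A$ and $\bar B$ are fiber bundles over each cell. The fibers $A_\nu$ and $B_\nu$ over $\Lambda_\nu$ are either empty or Springer fibers of type A. In particular, their cohomology is generated by the $y_i$.

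For $g\in I$, the lattice $g\Lambda_\nu$ is admissible exactly when $\nu_\star\le c$ and $g_{\star j}\in u^{\nu_j-c}\C[[u]]$ for all $j\ne\star$. Pass to a sufficiently large congruence quotient of $I$. When $\nu_\star\le c$, these conditions cut out an affine subspace of it. That subspace is a principal bundle over the admissible part of $I\Lambda_\nu$, with unipotent structure group. Thus every nonempty intersection $Y\cap I\Lambda_\nu$ is smooth and contractible, and contains $\Lambda_\nu$.

Order these intersections as $U_1,U_2,\dots$ so that each $Y_i=U_1\cup\dots\cup U_i$ is closed. Let $A_i\subset A$ and $B_i\subset B$ be the preimages of $Y_i$, and put $Q_i=H^*(A_i)\otimes_HH^*(B_i)$.

\medskip\noindent{\em Step 4: the estimate.}
Let $U_i=Y\cap I\Lambda_\nu$. The space $H_c^*(U_i)$ is spanned by a single class of even degree, and the preimage of $U_i$ in $A$ is homeomorphic to $U_i\times A_\nu$. All cohomology groups that occur are even, so the long exact sequences break up. In particular $H\to H^*(Y_i)$ is surjective, and the sequence
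$$0\to H^*_c(U_i)\otimes H^*(A_\nu)\to H^*(A_i)\to H^*(A_{i-1})\to0$$
is exact.

Choose $\theta\in H$ whose restriction to $Y_i$ is the image of a generator of $H_c^*(U_i)$. Multiplication by $\theta$ on $H^*(A_i)$ is the surjection $H^*(A_i)\to H^*(A_\nu)$ followed by the first map of this sequence. So it factors through $H^*(A_\nu)$, and its cokernel is $H^*(A_{i-1})$. The same holds for $B$. It follows that $Q_i/\theta Q_i=Q_{i-1}$, and that $\theta Q_i$ is a quotient of $H^*(A_\nu)\otimes H^*(B_\nu)$. By induction on $i$,
$$\dim Q\le\sum_{\nu_\star\le c}\dim H^*(A_\nu)\,\dim H^*(B_\nu).$$
Counting torus fixed points shows that the term indexed by $\nu$ is the number of words whose first $k$ letters have content $\nu$. This is the required bound.
\end{proof}

\begin{thebibliography}{GGOR}\small
\bibitem[BS]{BS} G.~Bellamy and T.~Schedler, \emph{Filtrations on Springer fiber cohomology and Kostka polynomials}, Lett. Math. Phys. 108 (2018).
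\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[Br]{Br} A.~Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. 6 (1995).
\bibitem[Ca]{Ca} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981).
\bibitem[ES1]{ES1} P.~Etingof and T.~Schedler, \emph{Poisson traces and D-modules on Poisson varieties}, Geom. Funct. Anal. 20 (2010).
\bibitem[ES2]{ES2} P.~Etingof and T.~Schedler, \emph{Traces on finite W-algebras}, Transform. Groups 15 (2010).
\bibitem[ES3]{ES3} P.~Etingof and T.~Schedler, \emph{Poisson traces for symmetric powers of symplectic varieties}, arXiv:1109.4712.
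\bibitem[ES4]{ES4} P.~Etingof and T.~Schedler, \emph{Poisson traces, D-modules, and symplectic resolutions}, Lett. Math. Phys. 108 (2018).
\bibitem[Fu]{Fu} B.~Fu, \emph{Symplectic resolutions for nilpotent orbits}, Invent. Math. 151 (2003).
\bibitem[GaP]{GaP} A.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).
\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford, 2000.
\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Perverse sheaves and $\C^*$-actions}, J. Amer. Math. Soc. 4 (1991).
\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003).
\bibitem[He]{He} G.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in Harmonic analysis on reductive groups, Birkh\"auser, 1991.
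\bibitem[Ho]{Ho} D.~K.~Hoang, \emph{Hikita conjecture for classical Lie algebras}, arXiv:2409.13914.
\bibitem[HKM]{HKM} D.~K.~Hoang, V.~Krylov and D.~Matvieievskyi, \emph{Around Hikita--Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties}, arXiv:2410.20512.
\bibitem[HK]{HK} R.~Hotta and M.~Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. 75 (1984).
\bibitem[Kr]{Kr} H.~Kraft, \emph{Conjugacy classes and Weyl group representations}, Ast\'erisque 87--88 (1981).
\bibitem[KP]{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).
\bibitem[Od]{Od} H.~Oda, \emph{Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type}, Adv. Math. 208 (2007).
\bibitem[Op]{Op} E.~Opdam, \emph{A remark on the irreducible characters and fake degrees of finite real reflection groups}, Invent. Math. 120 (1995).
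\bibitem[PS]{PS} N.~Proudfoot and T.~Schedler, \emph{Poisson-de Rham homology of hypertoric varieties and nilpotent cones}, arXiv:1405.0743.
\bibitem[So]{So} E.~Sommers, \emph{Normality of very even nilpotent varieties in $D_{2l}$}, Bull. London Math. Soc. 37 (2005).
\bibitem[Ta]{Ta} T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982).
\bibitem[We]{We} J.~Weyman, \emph{The equations of conjugacy classes of nilpotent matrices}, Invent. Math. 98 (1989).
\end{thebibliography}

\end{document}
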